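# WEAK-TYPE BURKHOLDER INEQUALITIES AND THE DAVIS THEOREM FOR NONCOMMUTATIVE MARTINGALES

Claude

*Autonomous unpublished manuscript*

We strengthen Randrianantoanina's weak-type $(1,1)$ inequality for conditioned square functions. Every $L^1$-bounded noncommutative martingale is the sum of a column martingale, a row martingale and a martingale whose variation lies in weak $L^1$. With the original diagonal term such a splitting fails, and the best constant for martingales of length $N$ has order $\log N/\log\log N$. The method also gives a two-sided Davis theorem and the inclusion $\mathcal H^1_{\max}\subset\mathcal H^1$, which answers a question of Junge and Xu. Finally, we extend Pinelis's optimal form of the Burkholder/Rosenthal inequality to noncommutative martingales.

**1. Introduction.** Since the work of Pisier and Xu [22], most classical $L^p$-inequalities for martingales have acquired noncommutative counterparts. Less is known at $p=1$. The classical arguments there rely on the maximal function, and a sequence of operators has no pointwise supremum.

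This paper concerns the endpoint of Burkholder's inequality [2] for conditioned square functions. Junge and Xu [14] showed that for $1<p<2$ the $L^p$-norm of a noncommutative martingale $x$ is equivalent to
$$\inf\Big\{\Big(\sum_n\|dx^D_n\|_p^p\Big)^{1/p}+\|\sigma_C(x^C)\|_p+\|\sigma_R(x^R)\|_p\Big\}.$$
Here $\sigma_C$ and $\sigma_R$ are the column and row conditioned square functions, and the infimum is over decompositions $x=x^D+x^C+x^R$ into martingales. Randrianantoanina ([24], Theorem 3.1) found a substitute for $p=1$. For a finite $L^2$-martingale in a finite von Neumann algebra, he wrote $dx_n=a_n+b_n+c_n$ with
$$\Big\|\bigoplus_n a_n\Big\|_{1,\infty}+\|\sigma_C(b)\|_{1,\infty}+\|\sigma_R(c)\|_{1,\infty}\le K\|x\|_1 .\tag{1.1}$$
His three sequences are only adapted. He asked whether they can be martingale differences ([24], Remark 3.9; see also [11]). He also asked for a noncommutative version of a theorem of Parcet [19], in which the pieces are martingales and the diagonal piece is measured by its variation ([24], Section 6).

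Our main result, Theorem 3.1, contains (1.1) and leads to answers to both questions. In short: *every $L^1$-bounded martingale in a semifinite algebra has a decomposition satisfying* (1.1) *for which the martingales obtained by centering $a$, $b$ and $c$ satisfy*
$$\|dx^D\|_{L^{1,\infty}(\ell^1)}+\|\sigma_C(x^C)\|_{1,\infty}+\|\sigma_R(x^R)\|_{1,\infty}\le C\|x\|_1 .\tag{1.2}$$
In the commutative case the first term is equivalent to $\|\sum_n|dx_n^D|\|_{1,\infty}$, so (1.2) extends Parcet's theorem. The first question has a negative answer, already for classical martingales. If martingale differences are required in (1.1), the best constant for length $N$ has the exact order $\log N/\log\log N$ (Theorem 3.3).

The construction is a version of Cuculescu's [4] in which all levels are treated together, from the top down. The part removed at one level is subtracted before the next level is examined. The remainder is split by triangular truncation, as in [24].

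The same device applies to the theorem of Davis [5] that $\|f\|_{\mathcal H^1}$ is equivalent to $\|\sup_n|f_n|\|_1$. Junge and Xu [15] proved that $\mathcal H^1\not\subset\mathcal H^1_{\max}$ for noncommutative martingales and posed the reverse inclusion as a problem; see also [24], Section 6. Later work gave $h^1=\mathcal H^1$ [13, 20, 26] and asymmetric weak-type maximal inequalities on Hardy spaces [9]. We prove in Theorem 4.1 that, up to absolute constants,
$$\|x\|_{\mathcal H^1}\approx\int_0^\infty\inf\Big\{\tau(\mathbf 1-e):\ e\text{ a projection},\ \sup_n\|ex_ne\|_\infty\le t\Big\}\,dt .\tag{1.3}$$
For classical martingales the integral equals $\|\sup_n|f_n|\|_1$. The inclusion $\mathcal H^1_{\max}\subset\mathcal H^1$ follows at once.

The constant left undetermined in [24], Theorem 4.1, was recently shown by Jiao, Osękowski, Wu and Zuo [10] to have Hitczenko's order $p/\log p$ [8]. Building on their scheme, we replace their $\ell^p$ diagonal by the smaller maximal norm and obtain the whole family of bounds of Pinelis [21] (Theorem 5.1).

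Section 2 contains notation and two lemmas. Section 3 treats the weak-type inequalities, Section 4 the Davis theorem and Section 5 the constants. The last section records some remaining questions.

**2. Preliminary definitions.** Throughout, $\mathcal M$ is a von Neumann algebra with a normal faithful semifinite trace $\tau$. We fix a filtration $(\mathcal M_n)_{n\ge1}$ with trace-preserving conditional expectations $\mathcal E_n$, and put $\mathcal M_0=\mathcal M_1$ and $\mathcal E_0=\mathcal E_1$. Martingales have terms in $L^1+L^2$. We set $x_0=0$, $dx_n=x_n-x_{n-1}$ and $\|x\|_p=\sup_n\|x_n\|_p$. The letter $C$ denotes absolute constants. Series of positive operators are estimated through their partial sums.

For a measurable operator $y$ and $t\ge0$, let $\nu_t(y)=\tau(\chi_{(t,\infty)}(|y|))$, so that $\|y\|_{1,\infty}=\sup_{t>0} t\nu_t(y)$. Direct sums are taken in $\mathcal M\overline\otimes\ell^\infty$. We use freely the properties of singular values in [6], in particular
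$$\nu_{s+t}(y+z)\le\nu_s(y)+\nu_t(z).\tag{2.1}$$
If $f\le e$ are projections, then $eye-fyf=(e-f)ye+fy(e-f)$. Hence
$$\nu_t(eye)\le\nu_t(fyf)+2\tau(e-f).\tag{2.2}$$
For $y\ge0$ the factor $2$ can be omitted, as one sees by considering $y^{1/2}e$. For self-adjoint $y\in L^2$, the same identity gives
$$\|eye\|_2^2-\|fyf\|_2^2=\|eye-fyf\|_2^2\le2\tau\big((e-f)(eye)^2\big).\tag{2.3}$$

For a sequence $b$ in $L^2$, put
$$\sigma_C(b)=\Big(\sum_n\mathcal E_{n-1}|b_n|^2\Big)^{1/2},\qquad\sigma_R(b)=\sigma_C(b^*).$$
For a martingale, these symbols refer to its difference sequence.

The norm $\|y\|_{L^p(\ell^\infty)}$ is the infimum of $\|\gamma\|_{2p}\|\delta\|_{2p}$ over factorizations $y_n=\gamma u_n\delta$ with contractions $u_n$ [12]. The weak analogue of Junge's space $L^p(\ell^1)$ has the quasi-norm
$$\|y\|_{L^{1,\infty}(\ell^1)}=\inf\Big\{\Big\|\sum_n\sum_{l=0}^3y_n^{(l)}\Big\|_{1,\infty}:\ y_n=\sum_{l=0}^3i^ly_n^{(l)},\ y_n^{(l)}\ge0\Big\}.$$

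The *Cuculescu projections* of a self-adjoint sequence $y$ at level $t>0$ are $q_0=\mathbf 1$ and $q_n=q_{n-1}\chi_{[-t,t]}(q_{n-1}y_nq_{n-1})$. With $\pi_n=q_{n-1}-q_n$, they satisfy
$$q_{n-1}y_nq_{n-1}=q_ny_nq_n+\pi_ny_n\pi_n,\qquad\|q_ny_nq_n\|_\infty\le t,\qquad|\pi_ny_n\pi_n|\ge t\pi_n.\tag{2.4}$$
If $y$ is a positive martingale, then $\tau(\mathbf 1-q_n)\le\|y\|_1/t$ [4].

We now describe the top-down construction, which we call *peeling*. Let $M\ge2$ and $\lambda_j=M^j$. Let $(e_j)_{j\in\mathbb Z}$ be increasing projections, equal to $\mathbf 1$ for large $j$, and let $u=u^*\in\mathcal M$. Starting with $w_j=0$ for all sufficiently large $j$, define by downward induction
$$Y_j=e_j\Big(u-\sum_{i>j}w_i\Big)e_j,\quad r_j=\chi_{(\lambda_j,\infty)}(|Y_j|),\quad w_j=Y_jr_j,\quad Z_j=Y_j-w_j.$$

LEMMA 2.1. *These operators have the following properties.*

(a) $r_j\le e_j$, $\ \lambda_jr_j\le|w_j|\le\lambda_{j+1}r_j$ *and* $\|Z_j\|_\infty\le\lambda_j$.

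(b) *The series $w=\sum_jw_j$ converges in norm, and $e_k(u-w)e_k=Z_k-\sum_{j<k}w_j$.*

(c) *If $u\ge0$, then $w_j\ge0$, $Z_j\ge0$, $Y_j\le e_jue_j$ and $\tau(w)\le\tau(u)$.*

PROOF. We have $\|Z_j\|_\infty\le\lambda_j$ by definition, and $Y_j=e_jZ_{j+1}e_j$. This gives (a), and (b) follows from (a). If $u\ge0$, the same identity gives positivity by downward induction. It also gives $\tau(Y_{j-1})+\tau(w_j)\le\tau(Y_j)$, which we sum over $j$. □

A *flag* is a family of projections $e_{k,n}\in\mathcal M_n$ ($k\in\mathbb Z$, $n\ge0$) that increases in $k$ and decreases in $n$. We require that $e_{k,0}=\mathbf 1$ and that, for each $n$, $e_{k,n}=\mathbf 1$ for large $k$. Put $e_{k,\infty}=\bigwedge_ne_{k,n}$. The next lemma isolates the triangular truncation argument of [24].

LEMMA 2.2. *Let $(e_{k,n})$ be a flag and $g$ an adapted sequence in $L^2$. Suppose that $G_k=\sum_n\|e_{k,n-1}g_ne_{k,n-1}\|_2^2$ tends to $0$ as $k\to-\infty$. Then $g=b+c$, where $b$ and $c$ are adapted, $\|b_n\|_2^2+\|c_n\|_2^2=\|g_n\|_2^2$, and*
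$$\max\{\nu_t(\sigma_C(b)),\nu_t(\sigma_R(c))\}\le\tau(\mathbf 1-e_{k,\infty})+G_k/t^2\qquad(k\in\mathbb Z,\ t>0).$$
*If $g$ is a martingale difference sequence, so are $b$ and $c$.*

PROOF. Let $p_{j,n}=e_{j,n}-e_{j-1,n}$ and
$$b_n=\sum_je_{j,n-1}g_np_{j,n-1},\qquad c_n=\sum_jp_{j,n-1}g_ne_{j-1,n-1}.$$
All the terms are mutually orthogonal in $L^2$, and those with $j\le k$ add up to $e_{k,n-1}g_ne_{k,n-1}$. Thus $g_n=b_n+c_n$ and $\sum_n\|b_ne_{k,n-1}\|_2^2\le G_k$. Consequently,
$$\tau(e_{k,\infty}\sigma_C(b)^2)\le\sum_n\tau(e_{k,n-1}\mathcal E_{n-1}|b_n|^2)\le G_k.$$
Now apply (2.2) and Chebyshev's inequality to $\sigma_C(b)^2$. The row estimate is symmetric. The last assertion holds because the projections used at time $n$ lie in $\mathcal M_{n-1}$. □

**3. Weak-type inequalities for conditioned square functions.** Here is the main result.

THEOREM 3.1. *Let $x$ be an $L^1$-bounded martingale and let $M\ge2$. There are adapted sequences $a$ in $L^1$ and $b,c$ in $L^2$, with $dx_n=a_n+b_n+c_n$ and $b_1=c_1=0$, such that:*

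($\alpha$) $\|\bigoplus_na_n\|_{1,\infty}\le C\|x\|_1$ *and* $\|\sigma_C(b)\|_{1,\infty}+\|\sigma_R(c)\|_{1,\infty}\le C\sqrt M\,\|x\|_1$;

($\beta$) $\|(a_n)\|_{L^{1,\infty}(\ell^1)}+\|(\mathcal E_{n-1}a_n)\|_{L^{1,\infty}(\ell^1)}\le C\|x\|_1$;

($\gamma$) $\|\bigoplus_{n\le N}\mathcal E_{n-1}a_n\|_{1,\infty}\le C(1+\log N/\log M)\|x\|_1$ *for every* $N$;

($\delta$) $\sum_n(\|a_n\|_2^2+\|b_n\|_2^2+\|c_n\|_2^2)\le CM\|x\|_2^2$ *if $x$ is also $L^2$-bounded.*

For $M=2$, parts ($\alpha$) and ($\delta$) recover [24], Theorem 3.1. The additional estimates allow us to pass to martingales.

COROLLARY 3.2. *Every $L^1$-bounded martingale is a sum of three martingales $x^D,x^C,x^R$ satisfying* (1.2).

PROOF. Take $M=2$. Put $x_1^D=x_1$, $x_1^C=x_1^R=0$ and, for $n\ge2$,
$$dx_n^D=a_n-\mathcal E_{n-1}a_n,\quad dx_n^C=b_n-\mathcal E_{n-1}b_n,\quad dx_n^R=c_n-\mathcal E_{n-1}c_n.\tag{3.1}$$
Then $\mathcal E_{n-1}|dx_n^C|^2\le\mathcal E_{n-1}|b_n|^2$, and similarly for rows. Apply ($\alpha$) and ($\beta$). □

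Let $K_N$ be the best constant in (1.1), over all filtrations and all $L^1$-martingales of length $N$, when $a,b,c$ must be martingale difference sequences.

THEOREM 3.3. *We have $K_N\approx\log N/\log\log N$ as $N\to\infty$. The lower bound holds for positive martingales on finite probability spaces.*

3.1. *The decomposition.* By the noncommutative Krickeberg decomposition [4, 23], $x=\sum_{l=0}^3i^lx^{(l)}$ with positive martingales satisfying $\|x^{(l)}\|_1\le\|x\|_1$. If $x$ is also $L^2$-bounded, we use the positive and negative parts of the real and imaginary parts of its limit, so that $\|x^{(l)}\|_2\le\|x\|_2$ as well. We may therefore assume that $x\ge0$ and $\|x\|_1=1$.

Truncating $x_n$ at a high enough level, write $x_n=u_n+\varepsilon_n$, where $0\le u_n\in\mathcal M_n$, $\varepsilon_n\ge0$ and $\sum_n\|\varepsilon_n\|_1\le1$. In the $L^2$-bounded case we also require $\sum_n\|\varepsilon_n\|_2\le\|x\|_2$. Set $u_0=\varepsilon_0=0$.

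We build a flag by induction, starting from $e_{k,0}=\mathbf 1$. At time $n$, peel $u_n$ along $(e_{j,n-1})_j$ with $\lambda_j=M^j$. This gives $Y_{j,n},r_{j,n},w_{j,n},Z_{j,n}$ and $w_n=\sum_jw_{j,n}$, all in $\mathcal M_n$. Then set
$$e_{k,n}=e_{k,n-1}\wedge\bigwedge_{j\ge k}(\mathbf 1-r_{j,n}),\qquad\pi_{k,n}=e_{k,n-1}-e_{k,n}.$$
Finally, put
$$a_n=w_n+\varepsilon_n-\varepsilon_{n-1},\qquad g_n=dx_n-a_n=u_n-u_{n-1}-w_n.$$
The sequences $b$ and $c$ will come from Lemma 2.2 applied to $g$.

LEMMA 3.4. *For every $k\in\mathbb Z$ the following hold.*

(i) $\|\sum_nw_{k,n}\|_\infty\le\lambda_{k+1}$ *and* $\lambda_k\sum_n\tau(r_{k,n})\le\sum_n\tau(w_{k,n})\le1$.

(ii) $\tau(\mathbf 1-e_{k,\infty})\le\sum_{j\ge k}\sum_n\tau(r_{j,n})\le2/\lambda_k$.

(iii) *The operators $h_{k,n}=e_{k,n-1}(\sum_{j\ge k}w_{j,n})e_{k,n-1}$ satisfy $\sum_n\tau(h_{k,n})\le1$.*

(iv) *The operators $\ell_{k,n}=\sum_{j<k}w_{j,n}$ satisfy $\|\sum_n\ell_{k,n}\|_\infty\le2\lambda_k$ and $\|\sum_n\ell_{k,n}\|_2\le4\lambda_k^{1/2}$.*

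PROOF. Since $r_{k,n}\le e_{k,n-1}$ and $r_{k,n}e_{k,n}=0$, we have $r_{k,n}\le\pi_{k,n}$. So the $r_{k,n}$, $n\ge1$, are mutually orthogonal, which gives the first bound in (i). By Lemma 2.1(c), for $n\le N$,
$$\lambda_k\tau(r_{k,n})\le\tau(w_{k,n})\le\tau(r_{k,n}x_n)=\tau(r_{k,n}x_N).\tag{3.2}$$
Summing over $n$ completes (i), and (ii) follows. By (i), $\|\sum_nw_{j,n}\|_2\le\lambda_{j+1}^{1/2}$, so (iv) follows by summing geometric series.

For (iii), note that $h_{k,n}e_{k,n}=0$. Thus $h_{k,n}$ is supported by $\pi_{k,n}$. Also $h_{k,n}=e_{k,n-1}u_ne_{k,n-1}-Z_{k,n}$ with $Z_{k,n}\ge0$. Hence $\tau(h_{k,n})\le\tau(\pi_{k,n}x_N)$ for $n\le N$, and we sum over $n$. □

3.2. *Proof of the estimates.* We treat the diagonal part and the remainder in turn.

PROPOSITION A. *For $t>0$ and $N\ge1$,*
$$\nu_{3t}\Big(\sum_nw_n\Big)\le\frac3t,\qquad\nu_{3t}\Big(\bigoplus_nw_n\Big)\le\frac3t,\qquad\nu_{3t}\Big(\sum_n\mathcal E_{n-1}w_n\Big)\le\frac{68}t,$$
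$$\nu_{3t}\Big(\bigoplus_{n\le N}\mathcal E_{n-1}w_n\Big)\le\frac{5+\log N/\log M}t .$$

PROOF. Choose $k$ with $\lambda_k\le t<\lambda_{k+1}$, and split $w_n$ into the levels $j<k$, $j=k$ and $j>k$. In both $\sum_nw_n$ and $\bigoplus_nw_n$, the first part has norm at most $2t$, the second has trace at most $1$, and the third has support of trace at most $2/t$. The first two estimates follow from (2.1).

For the third we use the case $p=2$ of the dual Doob inequality [12], whose proof is short. If $y_n\ge0$ and $A_n=\sum_{m\le n}\mathcal E_{m-1}y_m$, then
$$\tau(A_N^2)\le2\sum_{n\le N}\tau(A_n\mathcal E_{n-1}y_n)=2\sum_{n\le N}\tau(A_ny_n)\le2\|A_N\|_2\Big\|\sum_{n\le N}y_n\Big\|_2.$$
Thus $\|\sum_n\mathcal E_{n-1}\ell_{k,n}\|_2^2\le64t$, and the levels $j<k$ contribute at most $64/t$. Level $k$ contributes at most $1/t$. For every $l$ we have
$$\sum_n\tau\Big(e_{l,\infty}\,\mathcal E_{n-1}\sum_{j\ge l}w_{j,n}\Big)\le\sum_n\tau(h_{l,n})\le1,\tag{3.3}$$
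because $e_{l,\infty}\le e_{l,n-1}\in\mathcal M_{n-1}$. By (3.3) with $l=k+1$ and (2.2), the levels $j>k$ contribute at most $3/t$.

For the last estimate, let $L=\lceil\log N/\log M\rceil$ and $l=k+1+L$, so that $\lambda_l\ge Nt$. Compress by $\bigoplus_{n\le N}e_{l,\infty}$, whose complement has trace at most $2/t$. The levels $j<k$ have norm at most $2t$. The levels $k\le j<l$ have total trace at most $L+1$. By (3.3), the compressed levels $j\ge l$ have total trace at most $1$. This gives the bound $(L+4)/t$. □

PROPOSITION B. *For every $k$, $\ \sum_n\|e_{k,n-1}g_ne_{k,n-1}\|_2^2\le49\lambda_k$.*

PROOF. We omit the index $k$. Put $W_n=e_nu_ne_n$. Since $h_ne_n=0$, we have $W_n=e_nZ_ne_n$, and so $0\le W_n\le\lambda$. By Lemma 2.1(b),
$$e_{n-1}g_ne_{n-1}=(Z_n-W_{n-1})-\ell_n.\tag{3.4}$$
Moreover,
$$Z_n-W_{n-1}=e_{n-1}(dx_n-\varepsilon_n+\varepsilon_{n-1})e_{n-1}-h_n.$$
Since $\tau(W_{n-1}dx_n)=0$, it follows that
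$$-\tau\big(W_{n-1}(Z_n-W_{n-1})\big)\le\lambda\,\tau(\varepsilon_n+h_n).$$
By (2.3), $\|Z_n\|_2^2\le\|W_n\|_2^2+2\lambda^2\tau(\pi_n)$. Therefore
$$\begin{aligned}\|Z_n-W_{n-1}\|_2^2&=\|Z_n\|_2^2-\|W_{n-1}\|_2^2-2\tau\big(W_{n-1}(Z_n-W_{n-1})\big)\\&\le\|W_n\|_2^2-\|W_{n-1}\|_2^2+2\lambda^2\tau(\pi_n)+2\lambda\,\tau(\varepsilon_n+h_n).\end{aligned}$$
As $\|W_n\|_2^2\le\lambda$, Lemma 3.4 gives $\sum_n\|Z_n-W_{n-1}\|_2^2\le9\lambda$. By positivity, $\sum_n\|\ell_n\|_2^2\le\|\sum_n\ell_n\|_2^2\le16\lambda$. The claim follows from (3.4). □

PROOF OF THEOREM 3.1. The terms $\varepsilon_n-\varepsilon_{n-1}$ have total $L^1$-norm at most $2$. Hence Proposition A gives ($\beta$), ($\gamma$) and the first half of ($\alpha$).

By Proposition B, Lemma 2.2 applies to $g$; in particular $g_1=0$. Given $t>0$, choose $k$ with $M^{-1/2}\le\lambda_k/t\le M^{1/2}$. Then
$$\max\{\nu_t(\sigma_C(b)),\nu_t(\sigma_R(c))\}\le2/\lambda_k+49\lambda_k/t^2\le51\sqrt M/t.$$

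For ($\delta$), let $S_j=\sum_{n\le N}w_{j,n}$ and $R_j=\sum_{n\le N}r_{j,n}$. By (3.2),
$$\lambda_j\tau(R_j)\le\tau(S_j)\le\tau(R_jx_N)\le\tfrac12\lambda_j\tau(R_j)+\tau\big((x_N-\lambda_j/2)_+\big).$$
So $\tau(S_j)\le2\tau((x_N-\lambda_j/2)_+)$. Since $\sum_j\lambda_j(s-\lambda_j/2)_+\le4s^2$ for $s\ge0$, we get
$$\sum_{n\le N}\|w_n\|_2^2\le\Big\|\sum_jS_j\Big\|_2^2\le2\sum_{i\le j}\tau(S_iS_j)\le4\sum_j\lambda_{j+1}\tau(S_j)\le32M\|x\|_2^2.$$
This bounds $a$, hence $g$, and hence $b$ and $c$. □

3.3. *Proof of Theorem 3.3.* For the upper bound, apply ($\alpha$) and ($\gamma$) with $M=\log N$ to the martingales (3.1).

For the lower bound, fix an integer $m\ge2$ and put $M=m^2$. Let $I_0,\dots,I_{m-1}$ be consecutive blocks of integers, beginning at $2$, with $|I_i|=M^i$. They end no later than $m^{2m}$. If $n$ is the $s$th element of $I_i$, put $J_n=M^{i+1}-M^i+s-1$. Let $\xi_n$ be independent mean-zero variables taking the values $-1$ and $J_n$, with their natural filtration. Then
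$$\mathbb E\xi_n^2=J_n\ge\frac{M^{i+1}}2,\qquad\mathbb P(\xi_n=-1\text{ for all }n\in I_i)=\prod_{n\in I_i}\frac{J_n}{J_n+1}=1-\frac1M.$$

Let $\Omega_i$ be the event that each of $I_0,\dots,I_{i-1}$ contains an $n$ with $\xi_n\ne-1$. Put $f_1=1$. For $n\in I_i$, let $df_n=\xi_n$ on the part of $\Omega_i$ where all earlier variables of that block equal $-1$, and let $df_n=0$ elsewhere. On $\Omega_i$, the martingale $f$ enters the block at height $M^i$. It then descends by unit steps until it jumps to $M^{i+1}$ or reaches $0$. Thus $f\ge0$ and $\|f\|_1=1$. The event $A_i\subset\Omega_i$ that it reaches $0$ in this block has probability $M^{-i}(1-1/M)\ge M^{-i}/2$.

Suppose that $f=h+g$ with martingales $h$ and $g$. Since $\xi_n$ takes two values, $dh_n=\theta_n\xi_n$ with $\theta_n$ predictable. On $A_i$, for $n\in I_i$,
$$|dh_n|=|\theta_n|,\qquad\mathbb E_{n-1}|dg_n|^2=|1-\theta_n|^2J_n.$$
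Let $B_i\subset A_i$ be the event that $|\theta_n|\le1/2$ for at least half of the $n\in I_i$. On $B_i$ we have $\sigma_C(g)\ge mM^i/4$. If $\mathbb P(B_i)\ge M^{-i}/4$ for some $i$, then $\|\sigma_C(g)\|_{1,\infty}\ge m/16$. Otherwise,
$$\sum_n\mathbb P(|dh_n|>1/2)\ge\sum_{i<m}\frac{M^i}2\,\mathbb P(A_i\setminus B_i)\ge\frac m8,$$
and $\|\bigoplus_ndh_n\|_{1,\infty}\ge m/16$. Taking for $g$ the sum of the column and row parts, we obtain $K_N\ge m/32$ whenever $N\ge m^{2m}$. □

**4. The noncommutative Davis theorem.** Recall from [14] that $h^1=h^1_D+h^1_C+h^1_R$, where the three summands carry the norms $\sum_n\|dx_n\|_1$, $\|\sigma_C(x)\|_1$ and $\|\sigma_R(x)\|_1$. Each summand is the completion of the finite martingales in $L^1\cap\mathcal M$ and embeds continuously in $L^1$. An $L^2$-martingale with $\sigma_C(x)\in L^1$ belongs to $h_C^1$, and likewise for rows. By [13, 20, 26], $h^1$ coincides with the Hardy space $\mathcal H^1$ of [22], with equivalent norms. The space $\mathcal H^1_{\max}$ consists of the martingales in $L^1(\ell^\infty)$.

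For a sequence $y$, put
$$\nu_t^*(y)=\inf\Big\{\tau(\mathbf 1-e):\sup_n\|ey_ne\|_\infty\le t\Big\},\qquad\|y\|_{\Lambda^1}=\int_0^\infty\nu_t^*(y)\,dt,$$
where $e$ ranges over all projections of $\mathcal M$. Quasi-norms of this kind were studied by Cadilhac and Ricard [3]. Taking infima of projections shows that $\nu^*$ satisfies (2.1), so $\|y+z\|_{\Lambda^1}\le2\|y\|_{\Lambda^1}+2\|z\|_{\Lambda^1}$. For a martingale $x$,
$$\tfrac12\|x\|_1\le\|x\|_{\Lambda^1}\le2\|x\|_{L^1(\ell^\infty)}\le2\sum_n\|dx_n\|_1.\tag{4.1}$$
The first inequality follows from (2.2). For the second, if $x_n=\gamma u_n\delta$, take $e=\chi_{[0,t]}(\gamma\gamma^*+\delta^*\delta)$. The third is the triangle inequality.

THEOREM 4.1. *An $L^1$-martingale $x$ belongs to $h^1$ if and only if $\|x\|_{\Lambda^1}<\infty$, and*
$$C^{-1}\|x\|_{\Lambda^1}\le\|x\|_{h^1}\le C\|x\|_{\Lambda^1}.$$

This is (1.3). Together with (4.1), it solves the problem posed in [15], Section 4.

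COROLLARY 4.2. *We have $\mathcal H^1_{\max}\subset\mathcal H^1$ and $\|x\|_{\mathcal H^1}\le C\|x\|_{\mathcal H^1_{\max}}$.*

4.1. *A logarithmic bound for Cuculescu projections.* The projections defining $\nu_t^*$ may depend on the whole sequence. We first show that Cuculescu's adapted projections do almost as well.

LEMMA 4.3. *Let $y_1,\dots,y_N\in L^1\cap\mathcal M$ be self-adjoint, with Cuculescu projections $q_n$ at level $t$. Suppose that $\mathbf 1\le A\in\mathcal M$, that $A-\mathbf 1$ has support of finite trace, and that $\pm y_n\le tA/8$ for all $n$. Then*
$$\tau(\mathbf 1-q_N)\le4\tau(\log A).$$

PROOF. The projection $(\mathbf 1-q_N)\vee\operatorname{supp}(A-\mathbf 1)$ has finite trace and commutes with $A$ and with every $q_n$. Compression by it preserves (2.4) and the hypotheses. So we may assume that $\tau$ is finite.

Fix $n$ and write $q=q_{n-1}$, $q'=q_n$, $\pi=q-q'$ and $y=y_n$. Inverses and logarithms are taken in the relevant corners of $\mathcal M$. Put
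$$T=(q'Aq')^{-1}q'A\pi,\qquad S=(\pi-T)^*A(\pi-T).$$
Since $q'A(\pi-T)=0$, we have $(q-T)^*A(q-T)=q'Aq'+S$.

We use two properties of the Fuglede–Kadison determinant [1, 7]. The map $z\mapsto\tau(\log|z|)$ takes products of invertible elements to sums, and its value at $e^z$ is $\operatorname{Re}\tau(z)$. In $q\mathcal Mq$ we have $q-T=e^{-T}$ and $\tau(T)=0$, because $T=q'T\pi$. Hence
$$\tau(\log(qAq))=\tau(\log(q'Aq'))+\tau(\log S).\tag{4.2}$$

From $A\ge\mathbf 1$ we get $S\ge\pi+T^*T$. From $A\ge\pm8y/t$ and (2.4) we get
$$S\ge\pm\frac8t(\pi y\pi+T^*yT)\ge\pm\frac8t\,\pi y\pi-8T^*T.$$
Adding eight times the first inequality to the second gives $9S\ge8\pi\pm8t^{-1}\pi y\pi$.

Let $\pi_+$ and $\pi_-$ be the positive and negative spectral projections of $\pi y\pi$. By (2.4), $\pi_\pm S\pi_\pm\ge\frac{16}9\pi_\pm$, and one of $\pi_\pm$ has trace at least $\tau(\pi)/2$. So the singular values of $S$ are at least $16/9$ on $(0,\tau(\pi)/2)$. As $S\ge\pi$,
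$$\tau(\log S)\ge\tfrac12\tau(\pi)\log\tfrac{16}9\ge\tfrac14\tau(\pi).$$
Now sum (4.2) over $n$ and use $\log(q_NAq_N)\ge0$. □

PROPOSITION C. *Let $y$ be a self-adjoint sequence in $L^1\cap\mathcal M$, with Cuculescu projections $q_n^{(s)}$ at level $s$. For all $N$ and all $t>0$,*
$$\tau\big(\mathbf 1-q_N^{(16t)}\big)\le9\sum_{j\ge0}(j+1)\,\nu^*_{2^jt}(y).\tag{4.3}$$
*If $y$ is adapted, there is a flag with*
$$\|e_{k,n}y_ne_{k,n}\|_\infty\le4^k,\qquad\sum_k4^k\tau(\mathbf 1-e_{k,\infty})\le C\|y\|_{\Lambda^1}.\tag{4.4}$$

PROOF. We form a block-diagonal majorant, as in [3]. Choose $J\ge0$ with $2^Jt\ge\max_{n\le N}\|y_n\|_\infty$, and put $f_J=\mathbf 1$. For $0\le j<J$, let $f_j$ be a projection with $\tau(\mathbf 1-f_j)<\infty$ and $\max_{n\le N}\|f_jy_nf_j\|_\infty\le2^jt$. Put
$$F_j=f_j\wedge\dots\wedge f_J,\qquad p_0=F_0,\qquad p_j=F_j-F_{j-1},\qquad A=\sum_{j=0}^J8^jp_j.$$
Since $\|p_iy_np_j\|_\infty\le2^{i+j}t$, every vector $\zeta$ satisfies
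$$|\langle y_n\zeta,\zeta\rangle|\le t\Big(\sum_j2^j\|p_j\zeta\|\Big)^2\le2t\langle A\zeta,\zeta\rangle.$$
So Lemma 4.3 applies at level $16t$. Moreover,
$$\tau(\log A)=\log8\sum_j\tau(\mathbf 1-F_j)\le\log8\sum_j(j+1)\tau(\mathbf 1-f_j).$$
Taking the infimum over the $f_j$ proves (4.3).

For (4.4), let $e_{k,n}=\bigwedge_{j\ge k}q_n^{(4^j)}$. Combine (4.3) with the bound $\sum_k4^k\nu^*_{s4^k}(y)\le\frac4{3s}\|y\|_{\Lambda^1}$, which holds for $s>0$ because $\nu^*_t$ decreases in $t$. □

4.2. *Proof that $\|x\|_{h^1}\le C\|x\|_{\Lambda^1}$.* Taking real and imaginary parts does not increase $\nu_t^*$, so we assume that $x$ is self-adjoint. Remove $x_1$, then truncate and center the other differences. With high enough truncation levels, this changes $x$ by a martingale of $h_D^1$-norm at most $3\|x\|_{\Lambda^1}$. By (4.1), we may therefore assume that $x_1=0$, $x_n\in L^1\cap\mathcal M$ and $\|x\|_{\Lambda^1}\le1$.

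*Step 1: removing the large jumps.* Let $(e_{k,n})$ be the flag (4.4) for the sequence $dx$, which satisfies $\|dx\|_{\Lambda^1}\le2$. Peel $dx_n$ along $(e_{j,n-1})_j$ with $M=4$, obtaining $r_{j,n}$, $w_{j,n}$ and $w_n$. By (2.1), (2.2) and (4.4),
$$\tau(r_{j,n})\le2\tau(e_{j,n-1}-e_{j,n})+\sum_{i>j}\tau(r_{i,n}).$$
Multiply by $4^j$ and sum over $j\ge j_0$. These sums are finite, and the last term contributes at most one third of the left side. Letting $j_0\to-\infty$, we find
$$\sum_j4^j\tau(r_{j,n})\le3\sum_j4^j\tau(e_{j,n-1}-e_{j,n}).$$
Since $|w_{j,n}|\le4^{j+1}r_{j,n}$, it follows from (4.4) that $\sum_n\|w_n\|_1\le C$.

Put $dx_n^D=w_n-\mathcal E_{n-1}w_n$ and $z=x-x^D$. Then $\|x^D\|_{h_D^1}\le C$, and $\|z\|_{\Lambda^1}\le C$ by (4.1). By Lemma 2.1, the compression of $dx_n-w_n$ by $e_{k,n-1}$ has norm at most $3\cdot4^k$. After centering,
$$\|e_{k,n-1}\,dz_n\,e_{k,n-1}\|_\infty\le6\cdot4^k.$$

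*Step 2: stopping the remainder.* Let $(e'_{k,n})$ be the flag (4.4) for the sequence $z$, and put $f_{k,n}=e_{k,n}\wedge e'_{k,n}$. With $T_k=\tau(\mathbf 1-f_{k,\infty})$, we have
$$\sum_k4^kT_k\le C,\qquad\|f_{k,n-1}z_nf_{k,n-1}\|_\infty\le7\cdot4^k.$$
Orthogonality and (2.3) give
$$\begin{aligned}\sum_{n\le N}\|f_{k,n-1}dz_nf_{k,n-1}\|_2^2&=\sum_{n\le N}\big(\|f_{k,n-1}z_nf_{k,n-1}\|_2^2-\|f_{k,n-1}z_{n-1}f_{k,n-1}\|_2^2\big)\\&\le\|f_{k,N}z_Nf_{k,N}\|_2^2+98\cdot16^kT_k.\end{aligned}$$
The singular values of $f_{k,N}z_Nf_{k,N}$ are at most those of $\min(|z_N|,4^k)$. Also $\sum_k4^{-k}\min(s,4^k)^2\le3s$ for $s\ge0$, and $\|z_N\|_1\le C$ by (4.1). Hence the numbers $G_k=\sum_n\|f_{k,n-1}dz_nf_{k,n-1}\|_2^2$ satisfy $\sum_k4^{-k}G_k\le C$.

Lemma 2.2 now gives martingales with $z=x^C+x^R$ and
$$\|\sigma_C(x^C)\|_1\le3\sum_k4^k\nu_{4^k}(\sigma_C(x^C))\le3\sum_k(4^kT_k+4^{-k}G_k)\le C.$$
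The same bound holds for $\sigma_R(x^R)$. □

4.3. *Proof that $\|x\|_{\Lambda^1}\le C\|x\|_{h^1}$.* By (4.1) and symmetry, it suffices to treat $h_C^1$. First let $x$ have length $N$ and terms in $L^1\cap\mathcal M$. Put $v_n=\sum_{m\le n}\mathcal E_{m-1}|dx_m|^2$ and $\sigma=v_N^{1/2}$.

Let $q_n\in\mathcal M_{n-1}$ be the Cuculescu projections of $v$ at level $t^2$. Since $0\le v_n\le\sigma^2$, (4.3) gives
$$\tau(\mathbf 1-q_N)\le9\sum_{j\ge0}(j+1)\,\nu_{2^{j/2-2}t}(\sigma).\tag{4.5}$$
The martingale with differences $dz_n=dx_nq_n$ satisfies $z_nq_N=x_nq_N$. Summation by parts gives
$$\|z_N\|_2^2=\tau(q_Nv_N)+\sum_{n<N}\tau\big((q_n-q_{n+1})v_n\big)\le\tau(\min(\sigma^2,t^2))+t^2\tau(\mathbf 1-q_N).$$

We have $|z_n|^2\le\mathcal E_n|z_N|^2$. Cuculescu's inequality for the latter martingale provides a projection $q'$ with $\|z_nq'\|_\infty\le t$ for all $n$ and $\tau(\mathbf 1-q')\le t^{-2}\|z_N\|_2^2$. Using $e=q_N\wedge q'$, we obtain
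$$\nu_t^*(x)\le2\tau(\mathbf 1-q_N)+\tau(\min(\sigma^2/t^2,1)).$$
Integrating in $t$ and using (4.5) gives $\|x\|_{\Lambda^1}\le C\|\sigma\|_1$.

A general $x\in h_C^1$ is a sum $\sum_{i\ge1}x^i$ of such martingales with $\|x^i\|_{h_C^1}\le C4^{-i}\|x\|_{h_C^1}$. Since $\nu_t^*(x)\le\sum_i\nu^*_{2^{-i}t}(x^i)$, we have $\|x\|_{\Lambda^1}\le\sum_i2^i\|x^i\|_{\Lambda^1}\le C\|x\|_{h_C^1}$. This completes the proof of Theorem 4.1. □

**5. Best constants for Burkholder inequalities with maximal diagonal.**

THEOREM 5.1. *Let $2\le p<\infty$ and $1\le c\le p$. Every finite $L^p$-martingale satisfies*
$$\|x\|_p\le C\Big(c\,\|dx\|_{L^p(\ell^\infty)}+\sqrt c\,e^{p/c}\max\{\|\sigma_C(x)\|_p,\|\sigma_R(x)\|_p\}\Big).$$

For classical martingales, this family of bounds and its optimality are due to Pinelis [21]. The noncommutative maximal diagonal was introduced in [16]. The choice $c=p$ gives the constants $p$ and $\sqrt p$, obtained for fully independent sums by Junge and Zeng [17]. For large $p$, the choice $c=4p/\log p$ gives $p/\log p$ and $O(p^{3/4})$. This contains the theorem of [10], since $\|dx\|_{L^p(\ell^\infty)}\le(\sum_n\|dx_n\|_p^p)^{1/p}$.

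The scheme of the proof is that of [10]: a Bennett estimate with an $L^2$-factor, dyadic approximation, and recombination at exponent about $2p$. The main addition is the first step of Lemma 5.3.

The case $p=2$ is trivial, so let $p>2$. Compressing by finite-trace projections of $\mathcal M_1$ that increase to $\mathbf 1$, we may assume that $\tau$ is finite. Subtracting $x_1$ and passing to $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, we may assume that $x$ is self-adjoint, that $x_1=0$, and that $-a\le dx_n\le a$. Here a factorization $\gamma u_n\delta$ of the original differences gives $a=\gamma\gamma^*\oplus\delta^*\delta$.

Write $\sigma=\sigma_C$, $\beta=\sqrt c\,e^{p/c}$ and $r=\lceil2p\rceil$. We must prove $\|x\|_p\le C(c\|a\|_p+\beta\|\sigma(x)\|_p)$. All martingales below are self-adjoint, have length $N$ and vanish at time $1$.

LEMMA 5.2. *If $\sup_n\|dz_n\|_\infty\le\lambda/c$ and $\|\sigma(z)\|_\infty\le\lambda/\beta$, then $\|z\|_r\le C\lambda^{1-2/r}\|z\|_2^{2/r}$.*

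PROOF. Put $\theta=p/\lambda$ and $\kappa=p\beta^2/\lambda^2$. Since $\kappa\ge c^2e^{p/c}/\lambda^2$, we have $e^{\theta s}\le1+\theta s+\kappa s^2$ for $|s|\le\lambda/c$. Let
$$v_n=\mathcal E_{n-1}dz_n^2,\qquad H_n=\theta z_n-\kappa\sum_{m\le n}v_m,\qquad G=H_{n-1}-\kappa v_n\in\mathcal M_{n-1}.$$
The Golden–Thompson inequality $\tau(e^{u+v})\le\tau(e^ue^v)$ for self-adjoint $u,v$ [27] and the convexity of $\tau\circ\exp$ give
$$\tau(e^{H_n})\le\tau(e^Ge^{\theta dz_n})\le\tau\big(e^G(\mathbf 1+\kappa v_n)\big)\le\tau(e^{G+\kappa v_n})=\tau(e^{H_{n-1}}).$$
As in [10, 18], it follows that $\tau(e^{H_N}-\mathbf 1-H_N)\le-\tau(H_N)=\kappa\|z\|_2^2$.

Now $s_+^r\le r!\,(e^s-1-s)$ for real $s$, and $\theta z_N\le(H_N)_++\kappa\sigma(z)^2$. Hence
$$\theta\|(z_N)_+\|_r\le r(\kappa\|z\|_2^2)^{1/r}+\kappa\|\sigma(z)^2\|_r\le\big(r(p\beta^2)^{1/r}+p\beta^{2/r}\big)(\|z\|_2/\lambda)^{2/r}.$$
Use $r\le3p$ and $p\beta^2\le e^{3p}$, and repeat the argument for $-z$. □

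LEMMA 5.3. *Let $b,s>0$, $T=\tau((a^2-b^2)_+)$ and $U=\tau((\sigma(x)^2-s^2)_+)$. There is a martingale $z$ with $\sup_n\|dz_n\|_\infty\le4b$, $\|\sigma(z)\|_\infty\le4s$ and*
$$\|x-z\|_2^2\le200\big((1+s^2/b^2)T+U\big).$$

PROOF. *Step 1.* Let $q_n$ be the Cuculescu projections of $dx$ at level $2b$, and put $P=\mathbf 1-q_N$. If $-v\le u\le v$, then $\tau((v-u)(v+u))\ge0$, so $\|u\|_2\le\|v\|_2$. Thus
$$4b^2\tau(P)\le\sum_n\|\pi_ndx_n\pi_n\|_2^2\le\sum_n\|\pi_na\pi_n\|_2^2\le\tau(Pa^2)\le b^2\tau(P)+T.$$
Hence $\tau(P)\le T/(3b^2)$ and $\tau(Pa^2)\le4T/3$. Put $dy_n=q_ndx_nq_n-\mathcal E_{n-1}(q_ndx_nq_n)$, which has norm at most $4b$. By (2.3) and (2.4),
$$\Delta:=\|x-y\|_2^2\le2\tau(P\sigma(x)^2)+\tau(Pa^2)\le2(1+s^2/b^2)T+2U.$$
Also $\sigma(y)^2\le2s^2+\omega$, where $\omega=2(\sigma(x)^2-s^2)_++2\sigma(x-y)^2$ has trace $2U+2\Delta$.

*Step 2.* We truncate predictably, as in [10, 25]. Let $v_n=\mathcal E_{n-1}dy_n^2$ and $f_n=\chi_{[0,4s^2]}(v_n)$. Put $F=\bigvee_n(\mathbf 1-f_n)$ and $\Sigma=\sum_n\tau((\mathbf 1-f_n)v_n)$. Then
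$$4s^2\tau(F)\le\Sigma\le\tau(F\sigma(y)^2)\le2s^2\tau(F)+\tau(\omega),$$
so $\Sigma\le2\tau(\omega)$.

Let $Q_n$ be the Cuculescu projections of $V_n=\sum_{m\le n}f_mv_m$ at level $4s^2$. Put $\rho_n=Q_{n-1}-Q_n$ and $R=\mathbf 1-Q_N$. Since $V_n\le\sigma(y)^2$, we have $4s^2\tau(R)\le\tau(R\sigma(y)^2)$. The preceding argument then gives $\tau(R\sigma(y)^2)\le2\tau(\omega)$.

Define $dz_n=Q_{n-1}f_n\,dy_n\,f_nQ_{n-1}$. By (2.4),
$$\sigma(z)^2\le\sum_nQ_{n-1}f_nv_nQ_{n-1}=Q_NV_NQ_N+\sum_n\rho_nV_n\rho_n\le8s^2.$$
The last bound holds because the summands have orthogonal supports and $\|Q_{n-1}V_nQ_{n-1}\|_\infty\le8s^2$. Two applications of (2.3) give
$$\|y-z\|_2\le(2\Sigma)^{1/2}+\big(2\tau(R\sigma(y)^2)\big)^{1/2}\le4\tau(\omega)^{1/2}.$$
Therefore $\|x-z\|_2^2\le66\Delta+64U$, which proves the lemma. □

PROOF OF THEOREM 5.1. For $k\in\mathbb Z$, let $z^k$ be given by Lemma 5.3 with $b=2^k/c$ and $s=2^k/\beta$. Since $s^2/b^2\le p$,
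$$\|x-z^k\|_2^2\le E_k:=400p\,\tau\big((a^2-4^k/c^2)_++(\sigma(x)^2-4^k/\beta^2)_+\big).$$
With $\Gamma=(1-2^{2-p})^{-1}$, summing a geometric series gives
$$E:=\sum_k2^{k(p-2)}E_k\le400p\,\Gamma\big(c^{p-2}\|a\|_p^p+\beta^{p-2}\|\sigma(x)\|_p^p\big).\tag{5.1}$$

The numbers $E_k$ decrease, and $z^k\to0$ in norm as $k\to-\infty$. Apply Lemma 5.2 to $z^{j+1}-z^j$ with $\lambda=12\cdot2^j$, and sum over $j<k$. Since $1-p/r\ge1/2$,
$$2^{-k(1-p/r)}\|z^k\|_r\le C\sum_{j<k}2^{-(k-j)/2}\big(2^{j(p-2)}E_j\big)^{1/r}.$$
Young's convolution inequality in $\ell^r$ gives $\sum_k2^{k(p-r)}\|z^k\|_r^r\le C^pE$.

For self-adjoint $u$, the quantity $\|(|u|-t)_+\|_2$ is the $L^2$-distance from $u$ to the ball of radius $t$ in $\mathcal M$. Therefore
$$\|(|x_N|-2^k)_+\|_2^2\le2E_k+2\cdot2^{k(2-r)}\|z^k\|_r^r.$$
For $t>0$, the terms with $2^k\le t/2$ show that $\sum_k2^{k(p-2)}(t-2^k)_+^2\ge4^{1-p}\Gamma t^p$. Consequently $\Gamma\|x\|_p^p\le C^pE$. Insert (5.1), cancel $\Gamma$ and take $p$th roots, using $c,\beta\ge1$. □

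**6. Concluding remarks.** (i) The variation in (1.2) is measured through decompositions into positive operators, as is usual for noncommutative $\ell^1$-valued spaces. We do not know whether it can be replaced by $\|\sum_n|dx_n^D|\|_{1,\infty}$. The difficulty is that the operator modulus is not subadditive.

(ii) By [15], the inclusion in Corollary 4.2 is strict in general. Thus $\Lambda^1$ cannot be replaced by $L^1(\ell^\infty)$ in the two-sided statement of Theorem 4.1.

(iii) Corollary 4.2 makes sense for Haagerup's $L^1$-spaces. Our proof uses the trace, and we leave that case open.
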